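\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\mathfrak{S}_2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Shift of the Singular Spectrum]
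{Elementary Proofs of the Shift of the Singular Spectrum under Positive Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular spectrum, spectral averaging, trace class perturbations}
\subjclass[2020]{47A55, 47B10, 47B47}

\begin{document}

\begin{abstract}
Liaw, Saksman and Treil proved that if $K\ge0$ has cyclic range, then the spectral measure
of $A+tK$ is mutually singular with a given singular measure for almost every $t$, and for
all but countably many $t$ when $K$ is of trace class. We give short proofs of both
statements, and of the operator Aleksandrov disintegration theorem behind the first.

Disintegration follows from the Poisson formula in the coupling constant. In the trace
class case we attach to each exceptional parameter a non-zero Hilbert--Schmidt operator,
and these operators turn out to be pairwise orthogonal. The proofs need no dilation theory,
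no operator $\mathbf{A}_2$ condition, and no boundary values of operator-valued functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Notation and conventions}

Hilbert spaces are complex and separable, and inner products are linear in the first
argument. The unperturbed operator $A$ is self-adjoint in $\cH$ and may be unbounded.
Perturbations, and their factors $\bB$ and $\Gamma$, are bounded. Measures are positive
Borel measures, finite on compact sets. A measure is \emph{singular} if it is carried by a
set of Lebesgue measure zero. We use the following symbols.

\begin{list}{}{\setlength{\labelwidth}{50pt}\setlength{\leftmargin}{60pt}%
\setlength{\itemsep}{3pt}}
\item[$|E|$] Lebesgue measure of $E\subset\R$;
\item[$\bE_H$] projection-valued spectral measure of $H=H^*$; for a family $A_t$ we write
$\bE_t:=\bE_{A_t}$;
\item[$\cM$] multiplication by the independent variable in $L^2(\sigma)$;
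\item[$\HS$] the Hilbert--Schmidt operators $L^2(\sigma)\to\cK$, a separable Hilbert space
with inner product $\ip{Y_1,Y_2}_2=\tr(Y_2^*Y_1)$;
\item[$p_z$] Poisson kernel, $p_z(s)=\pi^{-1}\im\,(s-z)^{-1}$, where $\im z>0$.
\end{list}

The \emph{spectral measure} of $H$ is a measure $\|\bE_H(\cdot)h\|^2$ of maximal type, that
is, with the same null sets as $\bE_H$. We write $H\perp\sigma$ if it is mutually singular
with $\sigma$. A set $S\subset\cH$ is \emph{cyclic} for $A$ if the vectors $(A-z)^{-1}h$,
$h\in S$, $z\in\C\setminus\R$, span a dense subspace.

\section{Introduction and main results}

By a theorem of Aronszajn \cite{Aronszajn} and Donoghue \cite{Donoghue}, a cyclic rank one
perturbation moves the singular part of the spectral measure to a disjoint set. In higher
rank one has to allow exceptional coupling constants. Liaw and Treil \cite{LT} showed that
for positive perturbations of finite rank there are at most countably many of them.
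Perturbations of infinite rank were recently treated by Liaw, Saksman and Treil \cite{LST}.

This note gives elementary proofs of the main results of \cite{LST}. Theorems \ref{t:ae},
\ref{t:trace}, \ref{t:dis} and \ref{t:curve} below contain, in that order, their Theorems
1.1, 1.2, 1.7 and 1.8. We rely only on textbook material: the spectral theorem, basic
measure theory, Poisson integrals in a half-plane, and elementary properties of the trace.
None of the cited papers is used in the proofs.

\subsection{Singular spectrum of perturbations}

\begin{theo}\label{t:ae}
Suppose that $K\ge0$ is bounded and $\Ran K$ is cyclic for $A$, and put $A_t=A+tK$. If
$\Omega\subset\R$ is a Borel set with $|\Omega|=0$, then $\bE_t(\Omega)=0$ for almost every
$t\in\R$. In particular, given a singular measure $\sigma$, we have $A_t\perp\sigma$ for
almost every $t$.
\end{theo}

As in \cite{LST}, this will be deduced from the disintegration theorem. It also follows
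from earlier work on spectral averaging, see Howland \cite{Howland}, Combes and Hislop
\cite{CH94}, and especially Krishna and Stollmann \cite[Section 2]{KS}, who use the
Kato--Putnam theorem and a positive commutator from \cite{Howland}.

\begin{theo}\label{t:trace}
Suppose that $K\ge0$ is of trace class and $\Ran K$ is cyclic for $A$. Given a singular
measure $\sigma$, we have $A+tK\perp\sigma$ for all but countably many $t\in\R$.
\end{theo}

The proof in \cite{LST} builds a spectral representation in the $L^2$ space of an
operator-valued measure and derives from it an operator $\mathbf{A}_2$ condition. A
vector-valued relative Fatou theorem then gives pointwise orthogonality of spectral
densities. We replace this chain by the computation of one trace.

The model is the familiar case $\sigma=\delta_\lambda$, compare
\cite[proof of Lemma 2.4]{GNN}. If $A_tu_t=\lambda u_t$, then $(t-s)\ip{Ku_t,u_s}=0$, so
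the vectors $K^{1/2}u_t$ are pairwise orthogonal. For general $\sigma$ we use, instead of
an eigenvector, an operator $U_t:L^2(\sigma)\to\cH$ with $A_tU_t=U_t\cM$. Then
$(t-s)U_s^*KU_t$ is a commutator with $\cM$, and its trace vanishes because $\sigma$ is
singular. So the operators $K^{1/2}U_t$ are pairwise orthogonal in $\HS$.

The vanishing of such traces (Lemma \ref{l:trace}) belongs to the circle of ideas of
Carey--Pincus \cite{CP} and Voiculescu \cite{Voiculescu}. We claim no novelty for it, and
include the short proof. Deducing countability from orthogonality and separability is also
the last step in \cite{LT,LST}. What appears to be new is that orthogonality can be
obtained directly from the operators $U_t$.

It is left open in \cite{LST} whether positivity of $K$ is needed in these two theorems. It
is, by a $3\times3$ example of Gesztesy, Naboko and Nichols \cite[Example 2.9]{GNN}.

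The same arguments handle several parameters.

\begin{theo}\label{t:many}
Let $K_1,\dots,K_n\ge0$, let $\Ran(K_1+\dots+K_n)$ be cyclic for $A$, and put
$A_t=A+\sum_kt_kK_k$ for $t\in\R^n$. Given a singular measure $\sigma$, the set
$\{t\in\R^n:A_t\not\perp\sigma\}$ has Lebesgue measure zero. If every $K_k$ is of trace
class, this set has Hausdorff dimension at most $n-1$.
\end{theo}

This contains Theorems 1.3, 1.5 and 1.6 of \cite{LST}, see Section \ref{s:many}. Their
Theorem 1.4 needs a stronger cyclicity hypothesis, see Remark \ref{r:many}.

\subsection{Aleksandrov disintegration}

\begin{theo}\label{t:dis}
Let $\bB:\cK\to\cH$ be bounded with $\Ker\bB=\{0\}$, let $\Gamma\ge0$ be invertible in
$\cK$, and put $A_t=A+t\bB\Gamma\bB^*$. Then for every Borel set $E\subset\R$ and every
$x\in\cK$
\begin{equation}\label{e:dis}
\int_\R\ip{\bB^*\bE_t(E)\bB x,x}\,\dd t=|E|\,\ip{\Gamma^{-1}x,x}.
\end{equation}
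\end{theo}

For $|E|<\infty$, polarization turns \eqref{e:dis} into the weak identity
$\int_\R\bB^*\bE_t(E)\bB\,\dd t=|E|\,\Gamma^{-1}$. No cyclicity is required.

For the scalar theorem see \cite{Aleksandrov}, and for finite rank see \cite{LT}. Gesztesy,
Makarov and Naboko \cite{GMN} expressed averages over bounded intervals of $t$ through
logarithms of operator Herglotz functions. Combes and Hislop \cite{CH20} obtained an
equality over the whole line for local Schr\"odinger operators. The proof of the general
case in \cite{LST} rests on the absolute continuity of the minimal unitary dilation of a
completely non-unitary contraction.

Our proof makes the coupling constant complex, an idea taken from the proofs of spectral
averaging \emph{inequalities}, see \cite{CH94,Stollmann}. The exact value of the average is
then a limit as $t\to-i\infty$, which we read off from the equation defining the resolvent.

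\subsection{Trace class perturbations along curves}

\begin{theo}\label{t:curve}
Let $\bB:\cK\to\cH$ be Hilbert--Schmidt, with $\Ran\bB$ cyclic for $A$. Let
$t\mapsto\Gamma(t)=\Gamma(t)^*$ be differentiable in norm on an open interval $J$, and
suppose that $\ip{\Gamma'(t)x,x}>0$ for all $t\in J$ and $x\ne0$. Given a singular measure
$\sigma$, we have $A+\bB\Gamma(t)\bB^*\perp\sigma$ for all but countably many $t\in J$.
\end{theo}

In \cite{LST} the derivative $\Gamma'$ is also assumed to be continuous and invertible.

\section{Preliminaries in spectral theory}

We record two standard facts. The first is the only way cyclicity enters.

\begin{lem}\label{l:cyc}
Let $\Ran\bB$ be cyclic for $A$, and let $H=A+\bB\Gamma\bB^*$ with $\Gamma=\Gamma^*$. If a
linear subspace $L\subset\Ker\bB^*$ is invariant under $(H-z)^{-1}$ for all non-real $z$,
then $L=\{0\}$.
\end{lem}

\begin{proof}
Let $h\in L$ and $u=(H-z)^{-1}h$. Then $\bB^*u=0$, so $(A-z)u=(H-z)u=h$. Thus
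$\bB^*(A-z)^{-1}h=0$ for all non-real $z$, and $h=0$ by cyclicity.
\end{proof}

\begin{lem}\label{l:meas}
Let $A_t=A+\sum_kt_kK_k$, $t\in\R^n$, where $K_k=K_k^*$. For $h\in\cH$ and a Borel set
$E\subset\R$, the function $t\mapsto\ip{\bE_t(E)h,h}$ is Borel.
\end{lem}

\begin{proof}
The map $t\mapsto f(A_t)$ is norm continuous for $f(s)=(s\pm i)^{-1}$, hence for all
$f\in C_0(\R)$ by the Stone--Weierstrass theorem. Monotone limits give the claim for open
$E$, and the sets $E$ for which it holds form a Dynkin system.
\end{proof}

\section{Proof of the Aleksandrov disintegration theorem (Theorem \ref{t:dis})}

Replacing $\bB$ by $\bB\Gamma^{1/2}$ and $x$ by $\Gamma^{-1/2}x$, we may assume that
$\Gamma=\bI$. Put
\[
\mu_t(E)=\|\bE_t(E)\bB x\|^2,\qquad \nu(E)=\int_\R\mu_t(E)\,\dd t .
\]
By Lemma \ref{l:meas} and monotone convergence, $\nu$ is well defined and countably
additive. We must show that it is $\|x\|^2$ times Lebesgue measure. A measure with finite
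Poisson integral is determined by that integral (Stieltjes inversion), so it is enough to
prove that
\begin{equation}\label{e:goal}
\int_\R p_z\,\dd\nu=\|x\|^2
\end{equation}
for each fixed $z$ with $y:=\im z>0$.

\subsection{The Poisson formula in the coupling constant}
Let $A_\zeta=A+\zeta\bB\bB^*$, where $\zeta=t-i\eta$ and $\eta\ge0$. For $u\in\Dom A$,
\begin{equation}\label{e:diss}
-\im\ip{(A_\zeta-z)u,u}=y\|u\|^2+\eta\|\bB^*u\|^2 .
\end{equation}
Hence $A_\zeta-z$ and its adjoint $A_{\bar\zeta}-\bar z$ are both bounded below by $y$, so
$A_\zeta-z$ has an inverse of norm at most $1/y$. The inverse is analytic in $\zeta$ by the
Neumann series. Therefore
\[
\varphi(\zeta):=\im\ip{(A_\zeta-z)^{-1}\bB x,\bB x}
\]
is bounded and continuous in the closed lower half-plane, and harmonic inside. Its boundary
values are $\varphi(t)=\pi\int p_z\,\dd\mu_t\ge0$. The Poisson formula and monotone
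convergence give
\begin{equation}\label{e:poisson}
\eta\,\varphi(-i\eta)=\frac1\pi\int_\R\frac{\eta^2}{t^2+\eta^2}\,\varphi(t)\,\dd t
\ \longrightarrow\ \int_\R p_z\,\dd\nu\qquad\text{as }\eta\to\infty .
\end{equation}

\subsection{Computation of the limit}
Put $u_\eta=(A_{-i\eta}-z)^{-1}\bB x$ and $v_\eta=-i\eta\bB^*u_\eta$. By these definitions
\begin{equation}\label{e:uv}
(A-z)u_\eta=\bB(x-v_\eta),\qquad \eta\,\varphi(-i\eta)=\re\ip{v_\eta,x}.
\end{equation}
Taking $\zeta=-i\eta$ and $u=u_\eta$ in \eqref{e:diss}, and multiplying by $\eta$, we get
\[
\eta y\|u_\eta\|^2+\|v_\eta\|^2=\re\ip{v_\eta,x}\le\|v_\eta\|\,\|x\| .
\]
So $\|v_\eta\|\le\|x\|$, and $u_\eta\to0$ as $\eta\to\infty$. By \eqref{e:uv}, for every
$h\in\Dom A$,
\[
\ip{x-v_\eta,\bB^*h}=\ip{u_\eta,(A-\bar z)h}\to0 .
\]
The vectors $\bB^*h$ are dense in $\cK$, since $\Ker\bB=\{0\}$. As $v_\eta$ is bounded, it
follows that $v_\eta\to x$ weakly. Thus $\eta\,\varphi(-i\eta)\to\|x\|^2$, and comparison
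with \eqref{e:poisson} proves \eqref{e:goal}. \qed

\section{Aleksandrov disintegration implies Theorem \ref{t:ae}}

Let $\cK$ be the closure of $\Ran K$, and let $\bB:\cK\to\cH$ be the restriction of
$K^{1/2}$. Then $\Ker\bB=\{0\}$ and $\bB\bB^*=K$. Apply \eqref{e:dis} with $\Gamma=\bI$ and
$E=\Omega$ to a countable dense set of vectors $x$. We find that $\bE_t(\Omega)\bB=0$ for
almost every $t$, that is,
\begin{equation}\label{e:ae}
\Ran\bE_t(\Omega)\subset\Ker\bB^*=\Ker K\qquad\text{for almost every }t .
\end{equation}
Since $\Ran\bB\supset\Ran K$ is cyclic, Lemma \ref{l:cyc} gives $\bE_t(\Omega)=0$ for these
$t$. For the last assertion of the theorem, let $\Omega$ be a Lebesgue null set carrying
$\sigma$. \qed

\section{Intertwining operators and an orthogonality relation}\label{s:orth}

In this section $\sigma$ is a singular measure with compact support, so $\cM$ is bounded.
An \emph{intertwiner} for a self-adjoint operator $H$ is a bounded operator
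$U:L^2(\sigma)\to\cH$ with $\Ran U\subset\Dom H$ and $HU=U\cM$.

\begin{lem}\label{l:exist}
If $H\not\perp\sigma$, then $H$ has a non-zero intertwiner.
\end{lem}

\begin{proof}
Take $h$ such that $\mu=\|\bE_H(\cdot)h\|^2$ is not mutually singular with $\sigma$. In the
Lebesgue decomposition $\mu=w\sigma+\mu'$, $\mu'\perp\sigma$, the first term is non-zero.
So there are a constant $C$ and a bounded Borel set $S$ with $\sigma(S)>0$, $\mu'(S)=0$,
and $0<w\le C$ on $S$. Put $Uf=(\1_Sf)(H)h$. By the spectral theorem
$\|Uf\|^2=\int_S|f|^2w\,\dd\sigma$, so $U$ is well defined, bounded and non-zero. Since $S$
is bounded, $Uf\in\Dom H$ and $HUf=U\cM f$.
\end{proof}

The singularity of $\sigma$ is used only in the next lemma.

\begin{lem}\label{l:trace}
If $X$ is bounded in $L^2(\sigma)$ and $T=X\cM-\cM X$ is of trace class, then $\tr T=0$.
\end{lem}

\begin{proof}
For each $n$ choose an open set $O_n$ that carries $\sigma$ and has $|O_n|<1/n$. Let $I$
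run over the component intervals of $O_n$ with $\sigma(I)>0$. The functions
$e_I=\sigma(I)^{-1/2}\1_I$ are orthonormal, and the orthogonal projection $P_n$ onto their
closed span replaces a function by its averages over the intervals $I$. Hence $P_nf\to f$
for uniformly continuous $f$, and so $P_n\to\bI$ strongly. As $T$ is of trace class,
$\tr(P_nT)\to\tr T$.

If $c$ is the midpoint of $I$, then $\|(\cM-c)e_I\|\le|I|/2$. Therefore
\[
|\ip{Te_I,e_I}|=\bigl|\ip{X(\cM-c)e_I,e_I}-\ip{Xe_I,(\cM-c)e_I}\bigr|\le\|X\|\,|I| .
\]
Summing over $I$ we get $|\tr(P_nT)|\le\|X\|/n$.
\end{proof}

\begin{prop}\label{p:orth}
For $j=1,2$ let $U_j$ be an intertwiner for $H_j=A+\bB\Gamma_j\bB^*$, where
$\Gamma_j=\Gamma_j^*$. If the operators $Y_j=\bB^*U_j$ are Hilbert--Schmidt, then
\[
\ip{(\Gamma_1-\Gamma_2)Y_1,Y_2}_2=0 .
\]
\end{prop}

\begin{proof}
For $f,g\in L^2(\sigma)$ we have
\begin{align*}
\ip{(\Gamma_1-\Gamma_2)Y_1f,Y_2g}&=\ip{H_1U_1f,U_2g}-\ip{U_1f,H_2U_2g}\\
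&=\ip{U_1\cM f,U_2g}-\ip{U_1f,U_2\cM g}.
\end{align*}
So the trace class operator $Y_2^*(\Gamma_1-\Gamma_2)Y_1$ equals $X\cM-\cM X$ with
$X=U_2^*U_1$. Now apply Lemma \ref{l:trace}.
\end{proof}

\section{Orthogonality implies Theorems \ref{t:trace} and \ref{t:curve}}\label{s:count}

Both theorems concern a family $A_t=A+\bB\Gamma(t)\bB^*$, where $\bB$ is Hilbert--Schmidt
with cyclic range. For Theorem \ref{t:trace} take $\cK=\cH$, $\bB=K^{1/2}$ and
$\Gamma(t)=t\bI$. Let
\[
\mathcal{E}=\{t:A_t\not\perp\sigma\}
\]
be the exceptional set. It is the union of the exceptional sets for the restrictions of
$\sigma$ to $[-m,m]$, $m\in\N$, so we may assume that $\sigma$ has compact support.

For each $t\in\mathcal{E}$ use Lemma \ref{l:exist} to pick an intertwiner $U_t\ne0$ for
$A_t$, and put $Y_t=\bB^*U_t\in\HS$. Since $(A_t-z)^{-1}U_t=U_t(\cM-z)^{-1}$, the range of
$U_t$ is invariant under the resolvent of $A_t$. By Lemma \ref{l:cyc} it cannot lie in
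$\Ker\bB^*$. Together with Proposition \ref{p:orth} this gives
\begin{equation}\label{e:orth}
Y_t\ne0,\qquad \ip{(\Gamma(s)-\Gamma(t))Y_s,Y_t}_2=0\qquad
\text{for all }s,t\in\mathcal{E}.
\end{equation}

\subsection{Proof of Theorem \ref{t:trace}}
For $\Gamma(t)=t\bI$, \eqref{e:orth} says that the $Y_t$, $t\in\mathcal{E}$, are non-zero
and pairwise orthogonal. Since $\HS$ is separable, $\mathcal{E}$ is at most countable. \qed

\subsection{Proof of Theorem \ref{t:curve}}
Suppose that $\mathcal{E}$ is uncountable. Then the subset $\{(t,Y_t):t\in\mathcal{E}\}$ of
the separable metric space $\R\times\HS$ has a non-isolated point. So there are
$t,t_n\in\mathcal{E}$ with $t_n\ne t$, $t_n\to t$ and $Y_{t_n}\to Y_t$. Put $s=t_n$ in
\eqref{e:orth}, divide by $t_n-t$, and pass to the limit. For an orthonormal basis $(f_k)$
of $L^2(\sigma)$ we obtain
\[
0=\ip{\Gamma'(t)Y_t,Y_t}_2=\sum_k\ip{\Gamma'(t)Y_tf_k,Y_tf_k}.
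\]
The hypothesis on $\Gamma'(t)$ forces $Y_t=0$, contradicting \eqref{e:orth}. \qed

\subsection{Two remarks on operator densities}
The following remarks are not needed for the theorems of Section 1. They recover two
refinements from \cite{LST} which are stated in terms of densities.

\begin{rem}
In \cite[Section 9]{LST} the operator $\bB$ need not be Hilbert--Schmidt, provided that
each $\bB^*\bE_t\bB$ has the form $W\tau$. Here $\tau$ is a finite measure, and $W$ is a
weakly measurable function whose values are bounded operators. Our proof covers this case,
since it only requires $Y_t\in\HS$.

Indeed, for $t\in\mathcal{E}$ we can take $h=\bB x$ in the proof of Lemma \ref{l:exist}.
Otherwise, by separability, $\bE_t(\R\setminus N)\bB=0$ for some $\sigma$-null set $N$, and
Lemma \ref{l:cyc} would give $A_t\perp\sigma$. Shrink $S$ so that $\|W\|$ is bounded on it,
and let $\rho=\1_S\ip{Wx,x}\tau\le C\sigma$. Then $Y_tf=\int fk\,\dd\rho$, where
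$k=Wx/\ip{Wx,x}$. Since $\int\|k\|^2\,\dd\rho\le\int_S\|W\|\,\dd\tau<\infty$, this operator
is Hilbert--Schmidt.
\end{rem}

\begin{rem}
Let $H_1,H_2$ be as in Proposition \ref{p:orth}, and suppose that the singular parts of
$\bB^*\bE_{H_j}\bB$ have the form $W_j\sigma$, with $\sigma$ singular. Let $S$ be a bounded
Borel set with $|S|=0$ on which $\|W_1\|$ and $\|W_2\|$ are bounded, and let
$x_1,x_2\in\cK$. Then $U_jf=(\1_Sf)(H_j)\bB x_j$ are intertwiners on $L^2(\1_S\sigma)$, and
$Y_jf=\int_SfW_jx_j\,\dd\sigma$. Proposition \ref{p:orth} now reads
\[
\int_S\ip{(\Gamma_1-\Gamma_2)W_1x_1,W_2x_2}\,\dd\sigma=0 .
\]
Varying $S$, and letting $x_1,x_2$ run over a countable dense set, we get
$W_2(\Gamma_1-\Gamma_2)W_1=0$ $\sigma$-a.e. This is the vector mutual singularity theorem
of \cite[Section 8]{LST}.
\end{rem}

\section{Exceptional sets: proof of Theorem \ref{t:many}}\label{s:many}

Put $K=\sum_kK_k$ and $\cK=\cH^n$, and define
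\[
\bB(x_1,\dots,x_n)=\sum_kK_k^{1/2}x_k,\qquad
\Gamma(t)(x_1,\dots,x_n)=(t_1x_1,\dots,t_nx_n).
\]
Then $A_t=A+\bB\Gamma(t)\bB^*$ and $\bB\bB^*=K$. So $\Ran\bB$ is cyclic for $A$, and
$\Ker\bB^*=\Ker K$.

Let $\Omega$ be a Borel set that carries $\sigma$ and has $|\Omega|=0$. The set
$\{t:\bE_t(\Omega)\ne0\}$ contains the exceptional set $\mathcal{E}$, and is Borel by Lemma
\ref{l:meas} and separability. On a line parallel to $(1,\dots,1)$ our family has the form
$A_{t^0}+rK$, $r\in\R$. Since \eqref{e:ae} was proved without cyclicity, it gives
$\Ran\bE_t(\Omega)\subset\Ker K$ almost everywhere on this line, and then
$\bE_t(\Omega)=0$ by Lemma \ref{l:cyc}. Fubini's theorem proves the first assertion.

Now let the $K_k$ be of trace class, so that $\bB$ is Hilbert--Schmidt. As in Section
\ref{s:count}, we reduce to compactly supported $\sigma$ and obtain $Y_t$ satisfying
\eqref{e:orth}. Normalize them so that $\|Y_t\|_2=1$. By separability, $\mathcal{E}$ is a
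countable union of sets
\[
\mathcal{E}_Y=\bigl\{t\in\mathcal{E}:\|Y_t-Y\|_2\le1/(4\sqrt n)\bigr\},\qquad\|Y\|_2=1 .
\]
Fix $Y$, and define $a\in\R^n$ by $a\cdot t=\ip{\Gamma(t)Y,Y}_2$. Then $\sum_ka_k=1$, so
$\|a\|\ge1/\sqrt n$. For $s,t\in\mathcal{E}_Y$, \eqref{e:orth} gives
\begin{align*}
|a\cdot(s-t)|&=\bigl|\ip{\Gamma(s-t)Y,Y}_2-\ip{\Gamma(s-t)Y_s,Y_t}_2\bigr|\\
&\le\frac{\|s-t\|}{2\sqrt n}\le\frac12\|a\|\,\|s-t\| .
\end{align*}
Thus the orthogonal projection onto the hyperplane $a^\perp$ is bi-Lipschitz on
$\mathcal{E}_Y$. So each $\mathcal{E}_Y$, and hence $\mathcal{E}$, has Hausdorff dimension
at most $n-1$. \qed

\medskip
Theorems 1.3 and 1.5 of \cite{LST} are the case where $K_1$ and $K_2$ are the positive and
negative parts of one operator. Their Theorem 1.6 assumes that $\sum_k\tau_kK_k$ is
non-negative with cyclic range for a set of directions $\tau$ of positive surface measure.
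Such a set contains a basis of $\R^n$, so a linear change of parameters reduces that
statement to Theorem \ref{t:many}.

\begin{rem}\label{r:many}
Theorem 1.4 of \cite{LST} allows arbitrary $K_k=K_k^*$, provided that one combination
$K_\tau=\sum_k\tau_kK_k$ is non-negative with range cyclic for $A$. If $\Ran K_\tau$ is
cyclic for \emph{every} $A_t$, then $A_t\perp\sigma$ for almost every $t$, by Theorem
\ref{t:ae}, Lemma \ref{l:meas} and Fubini's theorem.

Cyclicity for $A$ alone is not enough. In $\ell^2(\N)$ let $Ae_j=e_{j-1}+e_{j+1}$, with
$e_0=0$, and let $K_1$ be the orthogonal projection onto $\C e_2$. The vector $e_2=Ae_1$ is
cyclic for $A$, because $e_1$ is cyclic and $\Ker A=\{0\}$. Let $K_2$ annihilate $e_1$ and
interchange $e_{2j}$ with $e_{2j+1}$ for $j\ge1$. For all $t_1\in\R$ and $t_2>0$, the
vector $\sum_{j\ge0}(-1-t_2)^{-j}e_{2j+1}$ lies in the kernel of $A+t_1K_1+t_2K_2$. So for
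$\sigma=\delta_0$ the exceptional set contains a half-plane.
\end{rem}

\end{document}
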